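\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sign}{\mathrm{sign}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary counterexample to the Gaussian hyperplane \\ tessellation conjecture on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dirksen and Strachan showed that for every small $\delta$ there is a subset $S$ of the sphere for which the number of Gaussian hyperplanes required for a $\delta$-uniform tessellation is of order $\delta^{-3}w_*(S)^2$, where $w_*(S)$ denotes the Gaussian complexity. We give a short proof of their theorem with explicit constants. Our set is finite and consists of a pole and its rotations by a small angle in orthogonal directions. Sufficiency follows from a union bound, and necessity from conditioning on one column of the Gaussian matrix.
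\end{abstract}

\section{Introduction}

This note concerns the number of random hyperplanes needed to encode the distances in a subset of the unit sphere. Let $G\in\R^{m\times n}$ have rows $g_1,\ldots,g_m$. The hyperplanes $g_1^\perp,\ldots,g_m^\perp$ cut $\mathbb{S}^{n-1}$ into cells, and the cell of a point $x$ is labelled by $\sign(Gx)\in\{-1,1\}^m$. Here the sign is taken entrywise and $\sign(0)=1$. We compare labels and points using the normalized Hamming and geodesic distances
$$d_H(a,b)=\frac1m\,|\{i : a_i\neq b_i\}|,\qquad d(x,y)=\frac1\pi\arccos\langle x,y\rangle.$$

\begin{definition}
A matrix $G\in\R^{m\times n}$ induces a \emph{$\delta$-uniform tessellation} of $S\subset\mathbb{S}^{n-1}$ if
$$\left|d_H(\sign(Gx),\sign(Gy))-d(x,y)\right|\leq\delta\qquad\text{for all }x,y\in S.$$
\end{definition}

A random vector or matrix is called standard Gaussian if its entries are independent $N(0,1)$ variables. The \emph{Gaussian complexity} of $T\subset\R^n$ is
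$$w_*(T)=\E\sup_{x\in T}|\langle g,x\rangle|,$$
with $g\in\R^n$ standard Gaussian. Plan and Vershynin \cite[Theorem 1.5]{PV} proved that a standard Gaussian matrix with $m\geq C\delta^{-6}w_*(S)^2$ rows induces a $\delta$-uniform tessellation of $S$ with high probability. Oymak and Recht \cite[Theorem 2.5]{OR} obtained the same conclusion under the condition
\begin{equation}
\label{eq:OR}
m\geq C\delta^{-2}\log\mathcal{N}(S,\varepsilon)+C\delta^{-3}w_*\big((S-S)\cap\varepsilon B_2^n\big)^2,\qquad \varepsilon=\frac{c\delta}{\sqrt{\log(1/\delta)}},
\end{equation}
where $\mathcal{N}(S,\varepsilon)$ is the Euclidean covering number and $B_2^n$ is the unit ball.

The right order was conjectured to be $\delta^{-2}w_*(S)^2$, for arbitrary hyperplanes in \cite[Section 1.7]{PV} and for Gaussian hyperplanes in \cite{OR}. Dirksen and Strachan disproved the Gaussian conjecture with the following theorem, of which we give a new proof.

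\begin{theorem}[{\cite[Theorem 1.4]{DS}}]
\label{thm:main}
There are absolute constants $c>0$ and $c_1>c_2>0$ with the following property. For each $0<\delta<c$ one can find $n\in\mathbb{N}$ and $S\subset\mathbb{S}^{n-1}$ such that a standard Gaussian matrix $G\in\R^{m\times n}$ satisfies:
\begin{enumerate}
\item[(i)] if $m\geq c_1\delta^{-3}w_*(S)^2$, then with probability at least $0.99$ it induces a $\delta$-uniform tessellation of $S$;
\item[(ii)] if $m\leq c_2\delta^{-3}w_*(S)^2$, then with probability at least $0.99$ it does not.
\end{enumerate}
\end{theorem}

Our proof gives $c=1/4$, $c_1=160$ and $c_2=10^{-6}$. It uses none of the results above, and its only probabilistic tools are Markov's inequality and two textbook estimates, which are proved in the appendix. A counting argument for the same set also disproves the conjecture for arbitrary hyperplanes (Remark~\ref{rem:arbitrary}), a question that \cite{DS} does not settle.

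\subsection{Related work}

Uniform tessellations arise in binary embedding and in one-bit compressed sensing, see \cite{JLBB,OR,PV}. For a finite set $S$, concentration and a union bound show that $C\delta^{-2}\log|S|$ Gaussian hyperplanes suffice \cite[Section 1.4]{PV}. We use this standard argument, which gains a factor $\delta$ when $S$ has diameter of order $\delta$.

Dirksen, Mendelson and Stollenwerk \cite{DMS} proved that a cubic dependence on $1/\delta$ is necessary for Gaussian hyperplanes with uniform random shifts in Euclidean space. They used the Dvoretzky--Milman theorem to find a point that is separated from the origin by too many hyperplanes. The proof of Theorem~\ref{thm:main} in \cite{DS} adapts this argument to Gaussian shifts, transfers it to the sphere with the lifting map of \cite[Section 6]{PV}, and deduces (i) from \eqref{eq:OR}. More recently, Chen, Mazumdar and Yuan \cite[Lemma 1 and Remark 4]{CMY} found a simpler route to the cubic lower bound, at the cost of a factor $\sqrt{\log m}$ in the number of hyperplanes. They select the rows with small shifts, take a vector in their kernel, and obtain a point that lies in the \emph{same} cell as a given pole.

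Two ideas in our proof appear in these works. As in \cite{DS,PV}, the set lies near a pole, so that one column of $G$ acts as a vector of shifts. As in \cite{CMY}, the tessellation fails because the cell of the pole is too large. The difference is that we do not construct the offending point from $G$. We fix many candidates in orthogonal directions, and given the shifts each of them lands in the cell of the pole independently of the others. The resulting calculation is of the kind used for random codes in rate distortion theory \cite[Chapter 10]{CT}, and it loses no logarithm.

The example of \cite{DS} has two features that are not part of Theorem~\ref{thm:main} and that ours lacks. Its dimension is polynomial in $1/\delta$, whereas ours is about $\exp(\delta^{-2})$, and it shows that the second term in \eqref{eq:OR} is sharp.

\section{Conditioning argument}

Fix $0<\delta<1/4$ and an integer $N\geq2$, and put $n=N+1$ and $\theta=2\pi\delta\in(0,\pi/2)$. With $e_0,\ldots,e_N$ the standard basis of $\R^n$, define
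$$S=\{x_0,x_1,\ldots,x_N\},\qquad x_0=e_0,\qquad x_j=(\cos\theta)\,e_0+(\sin\theta)\,e_j\quad(1\leq j\leq N).$$
By the definition of $\theta$ and the triangle inequality,
\begin{equation}
\label{eq:dist}
d(x_0,x_j)=2\delta\quad(1\leq j\leq N),\qquad d(x,y)\leq4\delta\quad(x,y\in S).
\end{equation}
We will see that the threshold for tessellating $S$ is $m\sim\delta^{-1}\log N$, while $w_*(S)$ stays bounded as long as $\log N\lesssim\delta^{-2}$. Together these facts explain the exponent $3$.

Throughout, $G\in\R^{m\times n}$ and $g\in\R^n$ are standard Gaussian. We use the classical identity
\begin{equation}
\label{eq:sep}
\Prob\big(\sign\langle g,x\rangle\neq\sign\langle g,y\rangle\big)=d(x,y),\qquad x,y\in\mathbb{S}^{n-1}.
\end{equation}
It holds because the projection of $g$ onto a plane containing $x$ and $y$ has a uniformly distributed direction, and the separating directions form two arcs of length $\pi d(x,y)$ each.

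\begin{lemma}
\label{lem:width}
We have $\sqrt{2/\pi}\leq w_*(S)\leq1+2\pi\delta\sqrt{2\log(2N)}$.
\end{lemma}

\begin{proof}
Let $\gamma_j=\langle g,e_j\rangle$. Since $\sin\theta\leq\theta$,
$$|\gamma_0|\leq\max_{x\in S}|\langle g,x\rangle|\leq|\gamma_0|+\theta\max_{1\leq j\leq N}|\gamma_j|.$$
Take expectations and use $\E|\gamma_0|=\sqrt{2/\pi}$ and Lemma~\ref{lem:max}.
\end{proof}

\begin{proposition}
\label{prop:upper}
The probability that $G$ does not induce a $\delta$-uniform tessellation of $S$ is at most $2N^2e^{-\delta m/16}$.
\end{proposition}

\begin{proof}
By \eqref{eq:dist} and \eqref{eq:sep}, the number of hyperplanes separating two given points $x,y\in S$ is binomial with parameters $m$ and $d(x,y)\leq4\delta$. Apply Lemma~\ref{lem:chernoff} and a union bound over the $\binom{N+1}{2}\leq N^2$ pairs.
\end{proof}

\subsection{A necessary condition}

\begin{proposition}
\label{prop:lower}
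The probability that $G$ induces a $\delta$-uniform tessellation of $S$ is at most
$$\frac{8\delta m}{\log N}+e^{-\sqrt N}.$$
\end{proposition}

\begin{proof}
For $1\leq j\leq N$ let $E_j$ be the event that $\sign(Gx_j)=\sign(Gx_0)$. Since $d(x_0,x_j)=2\delta$, the tessellation is $\delta$-uniform only if none of these events occurs.

Write $\tau=Gx_0$ and $G_{ij}=\langle g_i,e_j\rangle$, so that
$$\langle g_i,x_j\rangle=\tau_i\cos\theta+G_{ij}\sin\theta,\qquad 1\leq i\leq m,\ 1\leq j\leq N.$$
These $G_{ij}$ are i.i.d.\ and independent of $\tau$. Hence, given $\tau$, the events $E_1,\ldots,E_N$ are independent and each has probability
$$p=\prod_{i=1}^m(1-q_i),\qquad\text{where}\quad q_i=\Prob\big(\sign\langle g_i,x_1\rangle\neq\sign(\tau_i)\,\big|\,\tau\big).$$
By \eqref{eq:sep}, $\E q_i=d(x_0,x_1)=2\delta$. Moreover $q_i\leq1/2$, because $\cos\theta$ and $\sin\theta$ are positive and so the sign can only change when $G_{i1}$ and $\tau_i$ have opposite signs. As $1-q\geq e^{-2q}$ for $0\leq q\leq1/2$, we obtain
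$$\E\log(1/p)\leq2\sum_{i=1}^m\E q_i=4\delta m.$$
Markov's inequality for the nonnegative variable $\log(1/p)$ gives $\Prob(p<N^{-1/2})\leq8\delta m/\log N$. Therefore
$$\Prob(\text{no }E_j\text{ occurs})=\E\big[(1-p)^N\big]\leq\Prob(p<N^{-1/2})+(1-N^{-1/2})^N\leq\frac{8\delta m}{\log N}+e^{-\sqrt N}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $0<\delta<1/4$ and take the set $S$ above with $N=\lceil\exp(\delta^{-2})\rceil$. Since $\delta^{-2}>16$,
$$\delta^{-2}\leq\log N\leq\log(2N)\leq2\delta^{-2},$$
and Lemma~\ref{lem:width} yields
\begin{equation}
\label{eq:width}
\tfrac12\leq w_*(S)^2\leq(1+4\pi)^2\leq200.
\end{equation}
If $m\geq160\,\delta^{-3}w_*(S)^2$, then $\delta m\geq80\,\delta^{-2}$. By Proposition~\ref{prop:upper}, the tessellation fails to be $\delta$-uniform with probability at most
$$2N^2e^{-\delta m/16}\leq\exp(4\delta^{-2}-5\delta^{-2})\leq e^{-16}<0.01.$$
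If $m\leq10^{-6}\,\delta^{-3}w_*(S)^2$, then $\delta m\leq2\cdot10^{-4}\log N$. By Proposition~\ref{prop:lower}, the tessellation is $\delta$-uniform with probability at most
$$0.0016+\exp(-e^{8})<0.01.$$
This proves (i) and (ii). \qed

\begin{remark}
\label{rem:arbitrary}
For this set, no choice of hyperplanes improves on Gaussian ones by more than a logarithmic factor. Let $f:S\to\{-1,1\}^m$ be any map with $|d_H(f(x),f(y))-d(x,y)|\leq\delta$ for all $x,y\in S$. Distinct points of $S$ have inner product at most $\cos\theta$, hence distance at least $2\delta$, so $f$ is injective. By \eqref{eq:dist}, each $f(x_j)$ differs from $f(x_0)$ in at most $3\delta m$ coordinates. The usual bound on the size of a Hamming ball now gives
$$N\leq\sum_{k\leq3\delta m}\binom mk\leq\sum_{k=0}^m\binom mk\delta^{k-3\delta m}=\delta^{-3\delta m}(1+\delta)^m\leq\exp\big(4\delta m\log(1/\delta)\big),$$
where we used $\log(1/\delta)\geq1$. With $\log N\geq\delta^{-2}$ and \eqref{eq:width}, it follows that
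$$m\geq\frac{\delta^{-3}w_*(S)^2}{800\log(1/\delta)}.$$
Letting $\delta\to0$ shows that the upper bound $C\delta^{-2}w_*(S)^2$ conjectured in \cite[Section 1.7]{PV} for arbitrary hyperplanes cannot hold with an absolute constant $C$.
\end{remark}

\appendix

\section{Two standard estimates}

For completeness we prove the Gaussian maximal inequality and the form of Chernoff's bound used above.

\begin{lemma}
\label{lem:max}
If $\gamma_1,\ldots,\gamma_N$ are $N(0,1)$ variables, then $\E\max_j|\gamma_j|\leq\sqrt{2\log(2N)}$.
\end{lemma}

\begin{proof}
For $t>0$, Jensen's inequality gives
$$\exp\big(t\,\E\max_j|\gamma_j|\big)\leq\sum_{j=1}^N\E\big(e^{t\gamma_j}+e^{-t\gamma_j}\big)=2Ne^{t^2/2}.$$
Take logarithms and set $t=\sqrt{2\log(2N)}$.
\end{proof}

\begin{lemma}
\label{lem:chernoff}
If $X$ is binomial with parameters $m$ and $\mu\leq4\delta$, then $\Prob(|X/m-\mu|>\delta)\leq2e^{-\delta m/16}$.
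\end{lemma}

\begin{proof}
For $|t|\leq1$ we have $e^t-1-t\leq t^2$, and so
$$\E e^{t(X-m\mu)}=e^{-tm\mu}\big(1+\mu(e^t-1)\big)^m\leq e^{m\mu(e^t-1-t)}\leq e^{4\delta mt^2}.$$
Markov's inequality with $t=\pm1/8$ bounds each of the two tails by $\exp(-\delta m/8+\delta m/16)$.
\end{proof}

\end{document}
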